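\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheoremstyle{colon}{\medskipamount}{\medskipamount}{\slshape}{}{\bfseries}{:}{.5em}{}
\theoremstyle{colon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\de}{\partial}
\newcommand{\phe}{\varphi}
\newcommand{\tM}{\widetilde M}
\newcommand{\Lev}{\operatorname{Lev}}
\newcommand{\Lie}{\mathcal L}
\newcommand{\ol}{\overline}
\newcommand{\bj}{{\bar\jmath}}

\title{Complex geodesics of Finsler metrics\\ from two commuting vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Lempert \cite{L} proved that a smoothly bounded strongly convex domain contains, through each point and in each direction, a holomorphic disk on which the Kobayashi metric restricts to the Poincar\'e metric. Faran \cite{F}, Pang \cite{P}, and Abate and Patrizio \cite{AP1,AP2} looked for the local properties of a Finsler metric that account for such disks. The answer given in \cite{AP2} is a pair of curvature conditions. The purpose of this note is to give a short, self-contained proof of that theorem.

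Let $M$ be a complex manifold, and let $\tM$ be $T^{1,0}M$ with the zero section removed, with local coordinates $(z;v)$. Throughout, $F\colon T^{1,0}M\to[0,\infty)$ is a \emph{strongly pseudoconvex smooth complex Finsler metric}. This means that $F(z;\lambda v)=|\lambda|F(z;v)$ for $\lambda\in\C$, that $G=F^2$ is positive and at least of class $C^4$ on $\tM$, and that the matrix $(G_{\alpha\bar\beta})$ is positive definite there. Subscripts attached to a function denote derivatives in $v$, or in $z$ if they follow a semicolon, and repeated indices are summed. The metric is \emph{complete} if its length distance is.

Let $U\subset\C$ be the unit disk. The \emph{holomorphic curvature} $K_F(p;v)$ is the supremum of the Gaussian curvatures at $0$ of the metrics $\phe^*G$, over all holomorphic $\phe\colon U\to M$ with $\phe(0)=p$ and $\phe'(0)\in\C^*v$. Define $\Gamma^\alpha_{;i}$, $S^\alpha$ and $A$ by
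\[
G_{\alpha\bar\mu}\Gamma^\alpha_{;i}=G_{\bar\mu;i},\qquad
S^\alpha=\Gamma^\alpha_{;i}\,v^i,\qquad
A(\zeta)=\frac{-2\bar\zeta}{1-|\zeta|^2}.
\]
The disks in question are the holomorphic solutions of the equation \cite[(3.1)]{AP2}
\begin{equation}\label{ode}
(\phe'')^\alpha+A\,(\phe')^\alpha+S^\alpha(\phe;\phe')=0,
\end{equation}
where $S^\alpha=0$ on the zero section. Besides $K_F$, the theorem involves the tensor with components
\begin{equation}\label{H}
H_\alpha=\bigl[(G_{\tau\bar\mu}\Gamma^\tau_{;\alpha\bj})_i-(G_{\tau\bar\mu}\Gamma^\tau_{;i\bj})_\alpha\bigr]\,\ol{v^\mu}\,v^i\,\ol{v^j},
\qquad \Gamma^\tau_{;i\bj}=\frac{\de\Gamma^\tau_{;i}}{\de\ol{z^j}} .
\end{equation}
By homogeneity, $H$ vanishes on $\tM$ as soon as it vanishes on unit vectors.

The proof in \cite{AP2} has three stages. First, \eqref{ode} is solved along rays, and the resulting map is shown to be holomorphic by computing the brackets of three vector fields on the sphere bundle and solving a second order equation for the angular variation. Next, a long tensor computation involving the torsion converts the integrability condition into conditions on $K_F$ and $H$. Finally, the local solution is extended to $U$ by projecting a leaf of a foliation of rank four to $M$ and uniformizing the Riemann surface so obtained. The theory was later recast in terms of the Chern--Finsler connection \cite{AP3,AP4} and of structure equations on a bundle of adapted frames \cite{S}. Pang's approach \cite{P} goes through a complex foliation of the cotangent bundle, and Watt \cite{W} studied the existence problem for general complex sprays.

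Here the first and third stages are replaced by a single bracket. We keep $\zeta$ as a coordinate, so that \eqref{ode} becomes a vector field $Y$ of type $(1,0)$ on $U\times\tM$, tangent to the hypersurface $(1-|\zeta|^2)F=1$. The curvature conditions say exactly that the real and imaginary parts of $Y$ commute on this hypersurface. Following one flow and then the other gives the solution on all of $U$, already holomorphic and correctly parametrized. There is no leaf to uniformize and no variation equation to solve. The second stage shrinks to a few lines once curvature is read from the Levi form of $G$ on $\tM$; neither the torsion nor derivatives of the inverse of $(G_{\alpha\bar\beta})$ appear. In this way we obtain (Proposition~\ref{equiv} and Theorem~\ref{exist}) the main result of \cite{AP2}:

\begin{theorem}[Abate--Patrizio]\label{main}
Let $F$ be a complete strongly pseudoconvex smooth complex Finsler metric on $M$. The following are equivalent:
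\begin{itemize}
\item[\rm(i)] for every $(p;\xi)$ with $F(p;\xi)=1$, equation \eqref{ode} has a unique holomorphic solution $\phe\colon U\to M$ with $\phe(0)=p$ and $\phe'(0)=\xi$;
\item[\rm(ii)] $K_F\equiv-4$ and $H_\alpha\equiv0$ for all $\alpha$.
\end{itemize}
\end{theorem}

The proof occupies sections 1 and 2, and also gives the local version for incomplete metrics. Section 3 treats the consequences. A \emph{geodesic complex curve} is a holomorphic map $U\to M$ that carries unit speed geodesics of the Poincar\'e metric to unit speed geodesics of $F$. According to \cite[Theorem 0.2]{AP2}, under (ii) there is such a curve tangent to $(p;\xi)$ iff a K\"ahler condition, nowadays called the \emph{weakly K\"ahler} condition, holds at $(p;\xi)$. We show that this condition is automatic (Propositions~\ref{kahler} and~\ref{geod}):

\begin{theorem}\label{second}
If $K_F\equiv-4$ and $H\equiv0$, then $F$ is weakly K\"ahler. If $F$ is also complete, then every unit vector is tangent at the origin to a unique geodesic complex curve.
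\end{theorem}

Conclusions of the first kind are known for Hermitian metrics whose Chern curvature has all the K\"ahler symmetries (Tang \cite{T}), and for Finsler metrics satisfying a generalized Einstein condition (Aldea \cite{Al}). We also recover \cite[Corollary 0.3]{AP2}:

\begin{corollary}\label{kob}
If $F$ is complete, $K_F\equiv-4$ and $H\equiv0$, then $F$ is the Kobayashi metric of $M$.
\end{corollary}

Several ingredients are not new, although we prove them again. The field $X$ and the condition \eqref{int} below come from \cite{AP2}, and the fields $\delta_i$ with the identities \eqref{delta} from \cite{AP3}. The formula for $K_F$ is in \cite{AP2} and goes back to Kobayashi \cite{K} and Royden \cite{R}. For K\"ahler--Finsler metrics, a computation related to Lemma~\ref{levi} is carried out in normal coordinates by Li, Li and Qiu \cite{LLQ}. Adjoining the independent variables to a first order system, so as to get commuting fields, is the classical device behind the Frobenius theorem. Our contribution is to apply it directly to \eqref{ode} on the right hypersurface, together with the short proofs of Lemma~\ref{levi} and Proposition~\ref{kahler}.

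\section{Holomorphic curvature and the Levi form}

Put $V=v^\alpha\,\de/\de v^\alpha$. A function $f$ has \emph{bidegree} $(a,b)$ if $f(z;\lambda v)=\lambda^a\bar\lambda^bf(z;v)$; in this case $Vf=af$ and $\ol Vf=bf$. The functions $G$, $\Gamma^\alpha_{;i}$ and $S^\alpha$ have bidegrees $(1,1)$, $(1,0)$ and $(2,0)$. In particular,
\[
G_\alpha v^\alpha=G,\qquad G_{\alpha\bar\beta}\,\ol{v^\beta}=G_\alpha,\qquad G_{\alpha\bar\beta}\,v^\alpha=G_{\bar\beta}.
\]
Consider the vector fields of type $(1,0)$
\[
\delta_i=\frac{\de}{\de z^i}-\Gamma^\alpha_{;i}\frac{\de}{\de v^\alpha},\qquad
X=v^i\delta_i=v^i\frac{\de}{\de z^i}-S^\alpha\frac{\de}{\de v^\alpha}.
\]
They satisfy
\begin{equation}\label{delta}
\delta_iG_{\bar\mu}=0,\qquad \delta_iG=0.
\end{equation}
The first identity is the definition of $\Gamma^\alpha_{;i}$, and the second follows on multiplying by $\ol{v^\mu}$.

For a complex valued $C^2$ function $f$ of $w=(z;v)$, and vectors $P_1,P_2$ of type $(1,0)$, write
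\[
\Lev_f(P_1,P_2)=\frac{\de^2f}{\de w^a\,\de\ol{w^b}}\,P_1^a\,\ol{P_2^b}.
\]
The form $\Lev_G$ is Hermitian, and is positive definite on the vertical vectors $b^\alpha\de/\de v^\alpha$. The first identity in \eqref{delta} says that \emph{each $\delta_i$ is $\Lev_G$-orthogonal to the vertical vectors}. Thus $X$ is the only lift of $v$ orthogonal to them, and so it is globally defined on $\tM$. Set
\[
\Omega_{i\bj}=\Lev_G(\delta_i,\delta_j),\qquad Q=\Lev_G(X,X)=\Omega_{i\bj}\,v^i\ol{v^j},\qquad R^\alpha=\ol XS^\alpha .
\]
The matrix $(\Omega_{i\bj})$ is Hermitian and $Q$ is real. Orthogonality, followed by differentiation of $\delta_iG=0$ in $\ol{z^j}$, gives
\begin{equation}\label{Omega}
\Omega_{i\bj}=\Lev_G(\delta_i,\de/\de z^j)=\delta_i(G_{;\bj})=G_\tau\Gamma^\tau_{;i\bj}.
\end{equation}
In particular $\Omega_{i\bj}$ has bidegree $(1,1)$.

\begin{lemma}\label{levi}
On $\tM$ we have
\begin{itemize}
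\item[\rm(i)] $K_F=-2Q/G^2$;
\item[\rm(ii)] $Q_\alpha+H_\alpha=2\,\Omega_{\alpha\bj}\,\ol{v^j}$;
\item[\rm(iii)] $Q=G_\beta R^\beta$ and $Q_{\bar\alpha}-\ol{H_\alpha}=2\,G_{\beta\bar\alpha}R^\beta$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\phe$ be a holomorphic disk with $\phe'(0)=v\ne0$, and write $\phe''(0)^\alpha=b^\alpha-S^\alpha$. The holomorphic curve $(\phe;\phe')$ has tangent $X+b^\alpha\de/\de v^\alpha$ at $0$. Hence $g=G(\phe;\phe')$ satisfies $g_\zeta=G_\alpha b^\alpha$ and $g_{\zeta\bar\zeta}=Q+G_{\alpha\bar\beta}b^\alpha\ol{b^\beta}$ at $0$, and the Gaussian curvature there is
\begin{equation}\label{gauss}
-\frac2g(\log g)_{\zeta\bar\zeta}
=-\frac{2Q}{G^2}-\frac2{G^3}\Bigl(G\,G_{\alpha\bar\beta}b^\alpha\ol{b^\beta}-|G_\alpha b^\alpha|^2\Bigr)\le-\frac{2Q}{G^2},
\end{equation}
by the Cauchy--Schwarz inequality for $(G_{\alpha\bar\beta})$. The right side is unchanged when $v$ is rescaled. Equality holds for $b=0$, and for small $v$ this is achieved on $U$ by a quadratic polynomial in a chart.

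(ii) In \eqref{H} the factor $\ol{v^\mu}$ can be moved inside the derivatives. By \eqref{Omega} and homogeneity, and then by the definition of $Q$,
\begin{equation}\label{HQ}
H_\alpha=\Omega_{\alpha\bj}\,\ol{v^j}-(\Omega_{i\bj})_\alpha\,v^i\ol{v^j},\qquad
Q_\alpha=\Omega_{\alpha\bj}\,\ol{v^j}+(\Omega_{i\bj})_\alpha\,v^i\ol{v^j}.
\end{equation}
Adding these gives (ii).

(iii) Subtracting them and conjugating gives $Q_{\bar\alpha}-\ol{H_\alpha}=2(\Omega_{i\bj})_{\bar\alpha}\,v^i\ol{v^j}$. Now differentiate $\Omega_{i\bj}=\Lev_G(\delta_i,\delta_j)$ in $\ol{v^\alpha}$. The derivatives of $\delta_i$ and $\delta_j$ are vertical, so by orthogonality they contribute nothing. Therefore
\[
Q=\Lev_G(X,X),\qquad Q_{\bar\alpha}-\ol{H_\alpha}=2\Lev_{G_{\bar\alpha}}(X,X).
\]
For any $f$, the product rule gives $\ol XXf=\Lev_f(X,X)-R^\beta f_\beta$. Apply this to $f=G$ and to $f=G_{\bar\alpha}$, both of which satisfy $Xf=0$ by \eqref{delta}.
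\end{proof}

The two curvature conditions can now be merged into one.

\begin{proposition}\label{equiv}
We have $K_F\equiv-4$ and $H\equiv0$ iff
\begin{equation}\label{int}
R^\alpha=2G\,v^\alpha\quad\text{on }\tM.
\end{equation}
\end{proposition}

\begin{proof}
Each of the two statements implies $Q=2G^2$, by Lemma~\ref{levi}(i) and (iii) respectively. When $Q=2G^2$ we have $K_F\equiv-4$ and $Q_{\bar\alpha}=4G\,G_{\beta\bar\alpha}v^\beta$, so Lemma~\ref{levi}(iii) reads
\[
\ol{H_\alpha}=-2\,G_{\beta\bar\alpha}\bigl(R^\beta-2G\,v^\beta\bigr).
\]
The matrix $(G_{\beta\bar\alpha})$ is invertible, and the claim follows.
\end{proof}

\section{Holomorphic curvature and commuting vector fields}

On the complex manifold $U\times\tM$ define
\[
Y=\frac{\de}{\de\zeta}+X-A\,V
=\frac{\de}{\de\zeta}+v^i\frac{\de}{\de z^i}-(S^\alpha+A\,v^\alpha)\frac{\de}{\de v^\alpha},
\qquad \rho=(1-|\zeta|^2)^2\,G .
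\]
A holomorphic map $\phe$ with $\phe'\neq0$ solves \eqref{ode} iff its lift $\Phi(\zeta)=\bigl(\zeta,\phe(\zeta);\phe'(\zeta)\bigr)$ satisfies $\Phi_*(\de/\de\zeta)=Y\circ\Phi$. We need two computations.

First, $\de\rho/\de\zeta=A\rho$, $X\rho=0$ and $V\rho=\rho$. Hence $Y\rho=0$, and also $\ol Y\rho=0$ because $\rho$ is real. So the real $C^2$ vector fields
\[
Y_1=Y+\ol Y,\qquad Y_2=i(Y-\ol Y)
\]
are tangent to the hypersurface $N=\{\rho=1\}$. Writing $\zeta=x+iy$, they project to $\de/\de x$ and $\de/\de y$ on $U$. Note that $N\to U\times M$ is a bundle with compact fibres.

Second, $\ol Yv^\alpha=0$, $\ol VS^\alpha=0$ and $\de A/\de\bar\zeta=-2(1-|\zeta|^2)^{-2}$. Hence
\begin{equation}\label{bracket}
[Y,\ol Y]=W^\alpha\frac{\de}{\de v^\alpha}-\ol{W^\alpha}\frac{\de}{\de\ol{v^\alpha}},\qquad
W^\alpha=\ol Y(S^\alpha+A\,v^\alpha)=R^\alpha-\frac{2\,v^\alpha}{(1-|\zeta|^2)^2}.
\end{equation}
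On $N$ this is $W^\alpha=R^\alpha-2G\,v^\alpha$, the expression occurring in \eqref{int}.

\begin{theorem}\label{exist}
Consider holomorphic solutions of \eqref{ode}, defined on disks centred at $0$, with $\phe(0)=p$, $\phe'(0)=\xi$ and $F(p;\xi)=1$.
\begin{itemize}
\item[\rm(i)] Such a solution satisfies $F(\phe;\phe')=(1-|\zeta|^2)^{-1}$, and is determined by $(p;\xi)$.
\item[\rm(ii)] If there is one for every unit vector $(p;\xi)$, then \eqref{int} holds.
\item[\rm(iii)] If \eqref{int} holds, there is one for every unit vector $(p;\xi)$. If moreover $F$ is complete, it is defined on all of $U$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Since $Y\rho=\ol Y\rho=0$, the continuous function $(1-|\zeta|^2)F(\phe;\phe')$ is locally constant where it is not zero. It equals $1$ at the origin, hence everywhere. On the real axis $\Phi$ is the integral curve of $Y_1$ through $(0,p;\xi)$, and this determines $\phe$ by the identity principle.

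(ii) Applying $\de/\de\bar\zeta$ to \eqref{ode} gives $W^\alpha\circ\Phi=0$. At $\zeta=0$ this is \eqref{int} at $(p;\xi)$. Both sides of \eqref{int} have bidegree $(2,1)$, so it holds on all of $\tM$.

(iii) By \eqref{bracket}, $[Y_1,Y_2]=-2i[Y,\ol Y]=0$ on $N$. Thus the flow $e^{xY_1}$ on $N$ preserves $Y_2$ wherever it is defined. For small $x+iy$ put
\begin{equation}\label{formula}
\Phi(x+iy)=e^{xY_1}e^{yY_2}(0,p;\xi)\in N .
\end{equation}
Then $\Phi_*(\de/\de x)=Y_1$ and $\Phi_*(\de/\de y)=(e^{xY_1})_*Y_2=Y_2$ along $\Phi$, that is,
\[
\Phi_*(\de/\de\zeta)=Y,\qquad \Phi_*(\de/\de\bar\zeta)=\ol Y .
\]
Since $\ol Y$ annihilates holomorphic coordinates, $\Phi$ is holomorphic. Write $\Phi=(\zeta,\phe;\psi)$. The first equation says that $\phe'=\psi$ and $\psi'=-A\psi-S(\phe;\psi)$, which is \eqref{ode}.

Now let $F$ be complete. An integral curve of $Y_1$ or $Y_2$ in $N$ projects to a horizontal or vertical segment $\zeta(t)$ in $U$. Its projection to $M$ has velocity $v$ or $iv$, and hence $F$-speed $(1-|\zeta(t)|^2)^{-1}$. Suppose that $t$ tends to a finite $t_0$ and that $\zeta(t)$ tends to a point of $U$. The curve in $M$ then has finite length near $t_0$, so it converges. Thus the integral curve stays in a compact subset of $N$, and extends beyond $t_0$. In other words, both flows exist as long as $\zeta$ remains in $U$. For $x+iy\in U$ the broken line from $0$ to $iy$ to $x+iy$ lies in $U$. So \eqref{formula}, and the argument following it, are valid on the whole of $U$.
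\end{proof}

Theorem~\ref{exist} and Proposition~\ref{equiv} together prove Theorem~\ref{main}.

\section{Geodesic complex curves and the Kobayashi metric}

The K\"ahler condition of \cite[(3.3)]{AP2} is the vanishing of the components
\[
T_\alpha=G_{;\alpha}-XG_\alpha=G_{;\alpha}-G_{\alpha;i}\,v^i+G_{\alpha\beta}S^\beta ,
\]
and $F$ is called \emph{weakly K\"ahler} if they vanish on all of $\tM$. In \cite[Corollary 3.9]{AP2} the vanishing of $T_\alpha$ is propagated along a solution by means of the relation $\ol XT_\alpha=0$. Taken alone, that relation says only that $(1-|\zeta|^2)^2\,T_\alpha(\phe;\phe')$ is holomorphic. The next result makes propagation unnecessary.

\begin{proposition}\label{kahler}
If $K_F\equiv-4$ and $H\equiv0$, then $T_\alpha\equiv0$ for all $\alpha$.
\end{proposition}

\begin{proof}
Consider the $(1,0)$-forms
\[
\eta=\de G=G_{;\alpha}\,dz^\alpha+G_\alpha\,dv^\alpha,\qquad \theta=G_\alpha\,dz^\alpha,\qquad \tau=T_\alpha\,dz^\alpha .
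\]
We compute the Lie derivative $\Lie_{[X,\ol X]}\eta$ in two ways. Cartan's formula, orthogonality, and Lemma~\ref{levi}(ii) with $Q=2G^2$ give
\[
\Lie_{\ol X}\,\eta=\iota_{\ol X}\,\bar\de\de G=\Lev_G(\,\cdot\,,X)=\Omega_{\alpha\bj}\,\ol{v^j}\,dz^\alpha=2G\,\theta .
\]
Since $\eta+\bar\eta=dG$ and $XG=0$, it follows that $\Lie_X\eta=-\Lie_X\bar\eta=-2G\,\bar\theta$. Moreover
$\Lie_X\theta=(XG_\alpha)\,dz^\alpha+G_\alpha\,dv^\alpha=\eta-\tau$. Therefore
\[
\Lie_{[X,\ol X]}\,\eta=\Lie_X(2G\,\theta)+\Lie_{\ol X}(2G\,\bar\theta)=2G\,(dG-\tau-\bar\tau).
\]
On the other hand, \eqref{int} holds by Proposition~\ref{equiv}, and so $[X,\ol X]=2G\,Z$ with $Z=V-\ol V$. The form $\eta$ is invariant under the rotations $v\mapsto e^{it}v$, so $\Lie_Z\eta=0$. Also $\eta(Z)=G$. Therefore
\[
\Lie_{[X,\ol X]}\,\eta=2G\,\Lie_Z\eta+\eta(Z)\,d(2G)=2G\,dG .
\]
Thus $\tau+\bar\tau=0$, and $\tau=0$ because it has type $(1,0)$.
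\end{proof}

It remains to identify the solutions of \eqref{ode} with geodesic complex curves. This is due to Abate and Patrizio \cite{AP1}; we include the argument in the case we need.

\begin{proposition}\label{geod}
Let $F$ be weakly K\"ahler, and let $\phe\colon U\to M$ be holomorphic with $F\bigl(\phe(0);\phe'(0)\bigr)=1$. Then $\phe$ is a geodesic complex curve iff it solves \eqref{ode}.
\end{proposition}

\begin{proof}
In either case $\phe$ is an infinitesimal isometry, by definition or by Theorem~\ref{exist}(i). A unit speed curve $\sigma$ is a geodesic iff the Euler--Lagrange expressions
\[
E_\alpha=\frac d{dt}G_\alpha(\sigma;\dot\sigma)-G_{;\alpha}(\sigma;\dot\sigma)
\]
vanish. Put $b=\ddot\sigma+S(\sigma;\dot\sigma)$. Since $\ol XG_\alpha=0$ by \eqref{delta}, and $XG_\alpha=G_{;\alpha}$ by hypothesis, we have $E_\alpha=G_{\alpha\beta}b^\beta+G_{\alpha\bar\beta}\ol{b^\beta}$.

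Take $\sigma=\phe\circ\gamma$, where $\gamma$ is a unit speed Poincar\'e geodesic, so that $\ddot\gamma=A(\gamma)\dot\gamma^2$. Then $b=\dot\gamma^2B$, where $B$ is the left side of \eqref{ode}. By homogeneity,
\[
E_\alpha=|\dot\gamma|^2\,G_{\alpha\beta}(\phe;\phe')\,B^\beta+\ol{\dot\gamma}^{\,2}\,G_{\alpha\bar\beta}(\phe;\phe')\,\ol{B^\beta}.
\]
If $B=0$, then $\sigma$ is a geodesic. Conversely, suppose that $E_\alpha$ vanishes for the two geodesics through a point of $U$ with velocities $\dot\gamma$ and $i\dot\gamma$. Subtracting gives $G_{\alpha\bar\beta}\ol{B^\beta}=0$, so $B=0$ at that point.
\end{proof}

Theorem~\ref{second} follows from these two propositions and Theorem~\ref{main}.

For the last statement we use Ahlfors' lemma \cite{Ah}: if $g\ge0$ is continuous on $U$, and $g\,|d\zeta|^2$ is of class $C^2$ with Gaussian curvature at most $-4$ where $g>0$, then $g\le(1-|\zeta|^2)^{-2}$.

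\begin{proof}[Proof of Corollary~\ref{kob}]
The Kobayashi metric $\kappa_M(p;v)$ is the infimum of $|\lambda|$ over the holomorphic maps $\psi\colon U\to M$ and the $\lambda\in\C$ with $\psi(0)=p$ and $\lambda\psi'(0)=v$. The disks of Theorem~\ref{main} show that $\kappa_M\le F$. For an arbitrary $\psi$, the local computation \eqref{gauss} shows that $\psi^*G$ has curvature at most $-4$ wherever $\psi'\ne0$. Ahlfors' lemma gives $F\bigl(\psi(0);\psi'(0)\bigr)\le1$, and hence $F\le\kappa_M$.
\end{proof}

\end{document}
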